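\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\mathopen{[\![}#1\mathclose{]\!]}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbf E}
\newcommand{\HH}{\mathbf H}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\nn}{\mathbf n}
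\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\gnor}{\mathrm{gnor}}
\newcommand{\sg}{s_\zeta}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of the surface approximations\\
for Maxwell scattering in nonlocal plasmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ammari, Lee, Ruiz, and Yu on
scattering by smooth metallic particles in the hard-wall generalized
nonlocal optical response (GNOR) model. The theorem states that their
first-order and second-order surface models reproduce the far-field
operator up to $O(\eta^2)$ and $O(\eta^3)$, where $\eta$ is the relative
screening length. We add an explicit boundary layer to the solution of
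the surface model and insert the sum into the GNOR volume integral
equation. The residual has the required order in $L^2$, and one
dissipation inequality bounds the error. Beyond basic Sobolev space
theory, only the classical properties of scalar potentials are used.
The argument applies on every compact interval of positive frequencies,
and it also approximates the electric field inside the particles,
screening layer included.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Light incident on a metallic particle induces a charge near its
boundary. The local Drude model places this charge on the boundary
itself, and plasmonic resonances are then governed by the
Neumann--Poincar\'e operator \cite{ARYZ}. In hydrodynamic models the
electron pressure spreads the charge over a screening layer. The
generalized nonlocal optical response (GNOR) model \cite{GNOR} also lets
it diffuse. When the layer is much thinner than the particle, one would
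like to replace it by a transmission condition for the local Maxwell
equations.

Ammari, Lee, Ruiz, and Yu \cite{ALRY} recently justified this replacement
for smooth, separated particles with a hard wall. Let $\eta$ be the
screening length divided by the particle size. They introduced
regularized surface models of orders $m=1,2$, showed that these are
uniquely solvable for small $\eta$, and proved that
\[
 \norm{\FF^{\gnor}-\FF^{(m)}}_{L^2(\Sph)}
 \leq C\eta^{m+1}\norm{\mathbf a}_{L^2(\Sph)};
\]
see \cite[Theorems~7.2 and~7.5]{ALRY}. Here $\FF^{\gnor}$ and $\FF^{(m)}$
are the electric far fields produced by a Herglotz wave of density
$\mathbf a$. The damping is fixed and positive, and $C$ is uniform for
bounded diffusion and for frequencies in a compact interval below the
plasma frequency. Our purpose is to give a simpler proof of this result.
Theorem~\ref{thm:main} contains it in full. It also removes the
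restriction to subplasma frequencies and gives an error bound of the same
order inside the particles.

The obstacle in any proof is that the expansion of the surface response
in powers of $\eta$ loses derivatives. The proof in \cite{ALRY}, the only
earlier one known to us, applies this expansion to the boundary density
of the GNOR solution, for which it has a uniform bound only in
$H^{-1/2}$. It therefore iterates a trace equation and transposes the
operators onto smooth test functions. This requires high-order Sobolev
estimates for a parameter-dependent Neumann-to-Dirichlet map. The local
transmission operator is analysed separately, by a pseudodifferential
calculus of Maxwell admittances on Hodge scales, with an augmented system
at cavity resonances.

We start instead from the solution of the surface model. Its density is
smooth uniformly in $\eta$, so a loss of derivatives is harmless. Adding
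an explicit layer to this solution gives a field that satisfies the
hard-wall condition exactly and the GNOR equation up to $O(\eta^{m+1})$
in $L^2$. Stability then finishes the proof, with no Neumann-to-Dirichlet
map and no duality. We also write the local transmission problem with the
same volume operator as the GNOR problem. Dissipation makes this operator
invertible, whatever the topology of the particles, and its regularity
follows from one scalar boundary identity. This replaces the analysis of
admittances.

Justifying an effective condition by boundary layers and uniform
stability is a classical method, going back to Vishik and Lyusternik
\cite{VL}. For the electromagnetic skin effect it was carried out by
Haddar, Joly, and Nguyen \cite{HJN} and by Caloz, Dauge, Faou, and
P\'eron \cite{CDFP}. The electric volume operator is studied in $L^2$ in
\cite{KL}. Its reduction to the Neumann--Poincar\'e operator on
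divergence-free fields is taken from Costabel, Darrigrand, Kon\'e, and
Sakly \cite{CDK,CDS}; see also Friedman and Pasciak \cite{FP}.

In plasmonics, surface descriptions of screening originate with Feibelman
\cite{Feibelman}. Schnitzer, Giannini, Maier, and Craster \cite{SGMC}
computed the quasistatic hydrodynamic layer and the first-order law by
formal matching. From \cite{ALRY} we take, besides the models, the
dissipative estimate, the splitting of the field into a divergence-free
part and a gradient, and the contraction bound and algebraic identities
for the regularizer. A two-term version of our layer appears in the proof
of \cite[Lemma~5.1]{ALRY}. Whatever we need of these is proved below.

Section~\ref{sec:setting} states the equations and the classical facts
that we use. Section~\ref{sec:stability} treats the volume equation,
Section~\ref{sec:surface} solves the surface models, and
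Section~\ref{sec:layer} constructs the layer. The error estimates are
proved in Section~\ref{sec:farfield}.

\section{Setting and governing equations}\label{sec:setting}

\subsection{Geometry and notation}

The particles occupy a set $D\subset\R^3$, a finite union of bounded
$C^\infty$ domains whose closures do not meet. They may contain cavities.
On $\Gamma=\partial D$, we write $\nn$ for the outward unit normal,
$\Delta_\Gamma\leq0$ for the Laplace--Beltrami operator, and
$\mathcal H=\frac12\diver_\Gamma\nn$ for the mean curvature. Subscripts
$n$ and $\tau$ mark normal and tangential components, and $\jump{\cdot}$
is the exterior trace minus the interior trace. Functions on $D$ are
extended by zero when they occur in an equation on $\R^3$.

The norm and inner product of $L^2(D)$ are $\norm{\cdot}$ and
$(\cdot,\cdot)$. The norm of $H^r(\Gamma)$ is
$|g|_r=\norm{(\Id-\Delta_\Gamma)^{r/2}g}_{L^2(\Gamma)}$. The space
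$H_0(\diver;D)$ consists of the fields in $H(\diver;D)$ with zero normal
trace; it is the closure of $C_c^\infty(D)^3$. For an integer $k\geq0$,
put
\[
 X^k=\{\uu\in H^k(D)^3:\diver\uu=0\text{ in }D\},
\]
and let $\mathcal E$ denote harmonic extension from $\Gamma$ to $D$. By
the trace theorems and regularity for the Dirichlet problem, the maps
\begin{equation}\label{eq:traces}
 \uu\mapsto\nn\cdot\uu:\ X^k\to H^{k-1/2}(\Gamma),\qquad
 \nabla\mathcal E:\ H^{k+1/2}(\Gamma)\to X^k
\end{equation}
are bounded.

\subsection{The Maxwell--GNOR system}

We use the dimensionless variables of \cite[Section~2]{ALRY}. The damping
$\gamma>0$ and the electromagnetic size $\sigma>0$ are fixed. The
frequency $z$, the diffusion parameter $\zeta$, and the screening length
$\eta$ satisfy
\begin{equation}\label{eq:regime}
 z\in I,\qquad 0\leq\zeta\leq\zeta_*,\qquad 0<\eta\leq1,
\end{equation}
where $I\subset(0,\infty)$ is a compact interval and $\zeta_*<\infty$.
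The case treated in \cite{ALRY} is $I\subset(0,1)$. Constants $C,c>0$ may
depend on $D,\gamma,\sigma,I,\zeta_*$ and on the Sobolev indices and
observation sets involved. They never depend on $z,\zeta,\eta$ or the
incident field. Set
\[
 \kappa=\sigma z,\qquad \Omega=z(z+\ii\gamma),\qquad
 \eps=1-\Omega^{-1},\qquad \vartheta=1+\zeta(\gamma-\ii z).
\]
Since $\im\Omega=\gamma z$, the number $\Omega$ stays away from $0$,
$\frac12$, and $1$. Moreover $\arg(1-\Omega)\in(-\pi,0)$ and
$\arg\vartheta\in(-\pi/2,0]$, so $(1-\Omega)/\vartheta$ has a square root
$\sg$ with positive real part. Put $Q=\sg/\eta$. By this definition and
compactness,
\begin{equation}\label{eq:Q}
 \eta^2\vartheta Q^2=1-\Omega,\qquad
 c\eta^{-1}\leq\re Q\leq|Q|\leq C\eta^{-1}.
\end{equation}

The incident field $(\E^{\inc},\HH^{\inc})$ is an entire solution of
$\curl\E=\ii\kappa\HH$, $\curl\HH=-\ii\kappa\E$. We measure it by
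\[
 M=\norm{\E^{\inc}}_{H^7(D)}.
\]
For the Herglotz wave
$\E^{\inc}=\int_{\Sph}\mathbf a(d)e^{\ii\kappa d\cdot x}\dd S(d)$, with
$\mathbf a$ in the space $L^2_t(\Sph)$ of tangential $L^2$ fields, we
have $M\leq C\norm{\mathbf a}_{L^2(\Sph)}$. For a plane wave
$\mathbf e\,e^{\ii\kappa d\cdot x}$ we have $M\leq C|\mathbf e|$. A pair
$(\E,\HH)$ is called \emph{outgoing} if its difference from the incident
field satisfies the Silver--M\"uller condition. Its far field $\FF$ is
then defined by
$(\E-\E^{\inc})(r\widehat x)=r^{-1}e^{\ii\kappa r}\FF(\widehat x)+O(r^{-2})$.

We describe the electrons by their polarization $\pp$, the current being
$\mathbf j=-\ii z\pp$. The GNOR problem asks for outgoing
$\E,\HH\in H_{\mathrm{loc}}(\curl;\R^3)$ and $\pp\in H_0(\diver;D)$ such
that, in the sense of distributions,
\begin{align}
 \curl\E=\ii\kappa\HH,\qquad \curl\HH&=-\ii\kappa(\E+\pp)
   &&\text{in }\R^3,\label{eq:maxwell}\\
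 \eta^2\vartheta\nabla\diver\pp+\Omega\pp&=-\E
   &&\text{in }D.\label{eq:gnor}
\end{align}
The condition $\nn\cdot\pp=0$ is the hard wall.

\subsection{The surface models}

Let $\eps_D$ equal $\eps$ in $D$ and $1$ elsewhere. For
$v\in H^{1/2}(\Gamma)$, consider outgoing fields, locally in $H(\curl)$
up to $\Gamma$ on each side, which satisfy
\begin{equation}\label{eq:transmission}
 \begin{gathered}
 \curl\E=\ii\kappa\HH,\qquad \curl\HH=-\ii\kappa\eps_D\E
   \qquad\text{in }\R^3\setminus\Gamma,\\
 \jump{\E_\tau}=\nabla_\Gamma v,\qquad \jump{\HH_\tau}=0,\qquad
 \jump{\eps_DE_n}=\jump{H_n}=0.
 \end{gathered}
\end{equation}
Their bulk polarization and boundary density are
\[
 \PP=(\eps-1)\E|_D=-\Omega^{-1}\E|_D\in X^0,\qquad f=\nn\cdot\PP.
\]
The \emph{surface model of order $m$} asks for $(\E,\HH,v)$ satisfying
\eqref{eq:transmission} and $v=N_mf$, where
$R=(\Id-\eta\Delta_\Gamma)^{-1}$ and
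\begin{equation}\label{eq:N}
 N_1=Q^{-1}R,\qquad N_2=Q^{-1}(2R-R^2)+Q^{-2}R\mathcal HR.
\end{equation}
These are the two models of \cite[Section~7]{ALRY}.

\subsection{Scalar potentials}

Let $\Phi_\kappa(x)=e^{\ii\kappa|x|}/(4\pi|x|)$. Write
$Vu=\Phi_\kappa*u$ for the volume potential,
$Sg=\Phi_\kappa*(g\,\delta_\Gamma)$ for the single-layer potential, and
$K^*$ for the operator on $\Gamma$ with kernel
$\partial_{n(x)}\Phi_\kappa(x-y)$. We use the following textbook facts
\cite[Chapters~6 and~7]{McLean}, \cite[Chapter~7, \S11]{Taylor}. The map
$V:L^2(D)\to H^2(B)$ is bounded for every ball $B$. For every integer
$k\geq0$, the maps
\begin{equation}\label{eq:potentials}
 \begin{gathered}
 V:H^k(D)\to H^{k+2}(D),\qquad S:H^{k-1/2}(\Gamma)\to H^{k+1}(D),\\
 K^*:H^{k-1/2}(\Gamma)\to H^{k+1/2}(\Gamma)
 \end{gathered}
\end{equation}
are bounded, and the interior normal derivative of $Sg$ is
$\frac12g+K^*g$. All bounds are uniform for bounded
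$\kappa$.\footnote{It suffices to know these facts for $\kappa=0$. Indeed,
$\Phi_\kappa=\cos(\kappa|x|)\Phi_0+b_\kappa$, where $\cos(\kappa|x|)$ and
$b_\kappa$ are smooth in $(\kappa,x)$. Cut off the cosine far away and
expand it in a Fourier series. Up to a smooth kernel, each operator
becomes a rapidly convergent sum of Laplace potentials multiplied on both
sides by exponentials. The bound for $V$ follows by induction from that
for $S$, since $\partial_iVu=V\partial_iu-S(n_iu)$.}

\section{Stability and regularity of the volume equation}\label{sec:stability}

We first turn the GNOR problem into an equation for $\pp$ alone. For
$\uu\in L^2(D)^3$, define
\[
 G\uu=(\kappa^2+\nabla\diver)V\uu,\qquad
 (\mathcal C\uu)(\widehat x)
 =\frac{\kappa^2}{4\pi}(\Id-\widehat x\widehat x^\top)
   \int_De^{-\ii\kappa\widehat x\cdot y}\uu(y)\dd y.
\]
These operators are uniformly bounded from $L^2(D)^3$ to $L^2(B)^3$ and
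$L^2_t(\Sph)$, respectively. The identity $(\Delta+\kappa^2)V\uu=-\uu$
gives
\[
 \curl\curl G\uu=\kappa^2(G\uu+\uu),\qquad \diver G\uu=-\diver\uu.
\]
An entire Maxwell field satisfying the radiation condition vanishes
\cite[Chapter~6]{CK}. Hence, for given $\pp\in L^2(D)^3$, the unique
outgoing solution of \eqref{eq:maxwell} and its far field are
\begin{equation}\label{eq:representation}
 \E=\E^{\inc}+G\pp,\qquad \FF=\mathcal C\pp.
\end{equation}
With the operators
\[
 A=\Omega+G,\qquad A_\eta=A+\eta^2\vartheta\nabla\diver
\]
acting on fields in $D$, the GNOR problem is therefore equivalent to
\begin{equation}\label{eq:volume}
 A_\eta\pp=-\E^{\inc},\qquad \pp\in H_0(\diver;D).
\end{equation}

\begin{lemma}[Dissipative estimate]\label{lem:stability}
Let $\bg\in L^2(D)^3$. The equation $A\uu=\bg$ has a unique solution in
$L^2(D)^3$, and the equation $A_\eta\uu=\bg$ has a unique solution in
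$H_0(\diver;D)$. Both satisfy $\norm\uu\leq(\gamma z)^{-1}\norm\bg$.
\end{lemma}
\begin{proof}
For $\uu\in C_c^\infty(D)^3$ we have
$(G\uu,\uu)=\kappa^2(V\uu,\uu)-(V\diver\uu,\diver\uu)$. The kernel
$\Phi_\kappa$ is even, and
$\im\Phi_\kappa(x)=\frac{\kappa}{16\pi^2}\int_{\Sph}e^{\ii\kappa d\cdot x}\dd S(d)$.
With $\widehat\uu(\xi)=\int e^{-\ii\xi\cdot y}\uu(y)\dd y$, this gives
\[
 \im(G\uu,\uu)=\frac{\kappa^3}{16\pi^2}\int_{\Sph}
 \bigl(|\widehat\uu(\kappa d)|^2-|d\cdot\widehat\uu(\kappa d)|^2\bigr)\dd S(d)
 \geq0.
\]
By density, $\im(A\uu,\uu)\geq\gamma z\norm\uu^2$ on $L^2(D)^3$, and the
Lax--Milgram lemma proves the claim for $A$.

The form of $A_\eta$ on $H_0(\diver;D)$ is
$b(\uu,\uu')=(A\uu,\uu')-\eta^2\vartheta(\diver\uu,\diver\uu')$. Since
$\im\vartheta\leq0$ and $\re\vartheta\geq1$,
\[
 \gamma z\norm\uu^2\leq\im b(\uu,\uu),\qquad
 \eta^2\norm{\diver\uu}^2\leq|b(\uu,\uu)|+C\norm\uu^2.
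\]
Thus $|b(\uu,\uu)|\geq c(\norm\uu^2+\eta^2\norm{\diver\uu}^2)$, and the
Lax--Milgram lemma applies again. The first inequality gives the bound.
\end{proof}

The next lemma is the only regularity result that we need.

\begin{lemma}[Regularity for divergence-free data]\label{lem:regularity}
For every integer $k\geq0$, the operator $A^{-1}$ is bounded on $X^k$,
uniformly for $z\in I$.
\end{lemma}
\begin{proof}
Let $\bg\in X^k$ and $\uu=A^{-1}\bg$. In $D$ we have
$0=\diver A\uu=(\Omega-1)\diver\uu$, so $\uu\in X^0$. Together with
Lemma~\ref{lem:stability}, this settles the case $k=0$.

Put $h=\nn\cdot\uu$. The extension of $\uu$ by zero has divergence
$-h\,\delta_\Gamma$, so $\diver V\uu=-Sh$. The equation $A\uu=\bg$ and
its normal trace therefore read
\begin{align}
 \Omega\uu&=\bg-\kappa^2V\uu+\nabla Sh,\label{eq:bootD}\\
 (\Omega-\tfrac12)h&=\nn\cdot(\bg-\kappa^2V\uu)+K^*h.\label{eq:bootG}
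\end{align}
Let $k\geq1$, and suppose inductively that
$\norm\uu_{H^{k-1}(D)}\leq C\norm\bg_{H^k(D)}$. Then
$h\in H^{k-3/2}(\Gamma)$ by \eqref{eq:traces}. By \eqref{eq:potentials},
the right side of \eqref{eq:bootG} lies in $H^{k-1/2}(\Gamma)$, and hence
so does $h$. Now \eqref{eq:potentials} and \eqref{eq:bootD} give
$\uu\in H^k(D)^3$. At each step the norm is at most
$C\norm\bg_{H^k(D)}$.
\end{proof}

\section{Solvability of the surface models}\label{sec:surface}

The operator $A$ also solves the transmission problem, once the
tangential jump has been absorbed into a gradient. It will be important
that this gradient can be chosen freely.

\begin{proposition}[Volume form of the transmission problem]\label{prop:volume}
For each $v\in H^{1/2}(\Gamma)$, problem \eqref{eq:transmission} has a
unique solution. For any $\phi\in H^1(D)$ with trace $v$, the field
$\qq=\PP-\nabla\phi$ satisfies
\begin{align}
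 A\qq&=-\E^{\inc}+(1-\Omega)\nabla\phi&&\text{in }D,\label{eq:q}\\
 \E+1_D\nabla\phi&=\E^{\inc}+G\qq&&\text{in }\R^3.\label{eq:Eq}
\end{align}
In particular, the far field of the solution is $\mathcal C\qq$.
\end{proposition}
\begin{proof}
Given a solution, put $\E_\phi=\E+1_D\nabla\phi$. The tangential trace of
$\nabla\phi$ is $\nabla_\Gamma v$. The two tangential conditions thus say
exactly that $\E_\phi,\HH\in H_{\mathrm{loc}}(\curl;\R^3)$. Since
$\eps_D\E=\E_\phi+\qq$, the bulk equations say that $(\E_\phi,\HH)$
solves \eqref{eq:maxwell} with polarization $\qq$. Hence
\eqref{eq:representation} gives \eqref{eq:Eq}. In $D$ we also have
\[
 \E_\phi=-\Omega\PP+\nabla\phi=-\Omega\qq+(1-\Omega)\nabla\phi,
\]
which gives \eqref{eq:q}. Uniqueness follows because $A$ is invertible.

Conversely, define $\qq$ by \eqref{eq:q} and $\E$ by \eqref{eq:Eq}, and
put $\HH=(\ii\kappa)^{-1}\curl\E_\phi$. Then
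$\E=-\Omega(\qq+\nabla\phi)$ in $D$, so $\qq=\PP-\nabla\phi$, and the
equivalences above give the bulk equations and the tangential conditions.
The normal conditions hold because $\HH$ and $\eps_D\E$ are curls in
$\R^3$.
\end{proof}

Choosing $\phi=\mathcal Ev$, we find that the density and the far field
are
\begin{equation}\label{eq:affine}
 f=f_0+\TT v,\qquad \FF=\FF_0+\LL v,
\end{equation}
where
\begin{align*}
 f_0&=-\nn\cdot A^{-1}\E^{\inc},&
 \TT v&=\nn\cdot\bigl(\Id+(1-\Omega)A^{-1}\bigr)\nabla\mathcal Ev,\\
 \FF_0&=-\mathcal CA^{-1}\E^{\inc},&
 \LL v&=(1-\Omega)\,\mathcal CA^{-1}\nabla\mathcal Ev.
\end{align*}
Thus $f_0$ and $\FF_0$ belong to the local Drude problem, in which $v=0$,
and $\TT$ and $\LL$ are the maps denoted by $\TT_z$ and $\LL_z$ in
\cite{ALRY}. By \eqref{eq:traces} and Lemma~\ref{lem:regularity}, for
every integer $k\geq0$,
\begin{equation}\label{eq:TL}
 |f_0|_{13/2}\leq CM,\qquad |\TT v|_{k-1/2}\leq C|v|_{k+1/2},\qquad
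 \norm{\LL v}_{L^2(\Sph)}\leq C|v|_{1/2}.
\end{equation}

\begin{proposition}[Uniformly smooth solutions]\label{prop:surface}
There is $\eta_0>0$ such that, for $\eta<\eta_0$ and $m=1,2$, the surface
model of order $m$ has a unique solution. It satisfies
\begin{equation}\label{eq:smooth}
 |f|_{13/2}\leq CM,\qquad
 |v-Q^{-1}f-Q^{-2}\mathcal Hf|_{5/2}\leq C\eta^{m+1}M.
\end{equation}
\end{proposition}
\begin{proof}
On the eigenspace of $-\Delta_\Gamma$ with eigenvalue $\lambda$, the
operator $R$ is multiplication by $(1+\eta\lambda)^{-1}$. Hence, for
every real $r$,
\[
 |Rg|_r\leq|g|_r,\qquad |Rg|_{r+1}\leq\eta^{-1/2}|g|_r,\qquad
 |(R-\Id)g|_r\leq\eta|g|_{r+2}.
\]
The first two bounds and \eqref{eq:Q} give
\begin{equation}\label{eq:Nbounds}
 |N_mg|_r\leq C\eta|g|_r,\qquad |N_mg|_{r+1}\leq C\eta^{1/2}|g|_r.
\end{equation}
By Proposition~\ref{prop:volume} and \eqref{eq:affine}, the surface model
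is equivalent to the equation $f=f_0+\TT N_mf$ in $H^{-1/2}(\Gamma)$. The
operator $\TT N_m$ has norm $O(\eta^{1/2})$ on both $H^{-1/2}(\Gamma)$
and $H^{13/2}(\Gamma)$. For small $\eta$ the Neumann series therefore
converges in both spaces. This proves unique solvability and the first
estimate. The second follows from the bounds for $R$ and the identities
\begin{align*}
 N_1-Q^{-1}-Q^{-2}\mathcal H&=Q^{-1}(R-\Id)-Q^{-2}\mathcal H,\\
 N_2-Q^{-1}-Q^{-2}\mathcal H&=-Q^{-1}(R-\Id)^2
   +Q^{-2}\bigl((R-\Id)\mathcal HR+\mathcal H(R-\Id)\bigr).\qedhere
\end{align*}
\end{proof}

\section{Construction of the screening layer}\label{sec:layer}

The bulk polarization $\PP$ violates the hard-wall condition by the
amount $f$. We cancel this flux by the gradient of a potential that
decays into the metal at the rate $Q$.

\begin{lemma}[Explicit layer]\label{lem:layer}
For each $f\in C^5(\Gamma)$ there is $\psi\in C^3(\overline D)$ with
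$\partial_n\psi=f$ on $\Gamma$ and
\begin{align}
 \bigl|\psi|_\Gamma-Q^{-1}f-Q^{-2}\mathcal Hf\bigr|_{1/2}
   &\leq C\eta^3\norm f_{C^5},\label{eq:layertrace}\\
 \norm{\nabla(\Delta-Q^2)\psi}&\leq C\eta^{3/2}\norm f_{C^5}.
   \label{eq:layerresidual}
\end{align}
\end{lemma}
\begin{proof}
Use coordinates $x=y-t\nn(y)$, with $y\in\Gamma$ and $0\leq t\leq\delta$,
in a fixed interior collar. The function $t$ is the distance to $\Gamma$,
so $|\nabla t|=1$ and $\nabla t\cdot\nabla=\partial_t$. On $\Gamma$ we
have $\partial_t=-\partial_n$ and $\Delta t=-2\mathcal H$. For any
function $w$,
\begin{equation}\label{eq:conjugation}
 (\Delta-Q^2)(e^{-Qt}w)=e^{-Qt}(\Delta w-Q\mathcal Bw),\qquad
 \mathcal Bw=2\partial_tw+(\Delta t)w.
\end{equation}
Define three functions, independent of $Q$, by solving linear ordinary
differential equations along the normals:
\begin{align*}
 \mathcal Bw_0&=0,& w_0|_\Gamma&=f,\\
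 \mathcal Bw_1&=\Delta w_0,& w_1|_\Gamma&=\partial_tw_0|_\Gamma=\mathcal Hf,\\
 \partial_tw_2&=0,& w_2|_\Gamma&=\partial_tw_1|_\Gamma.
\end{align*}
Then $w_0\in C^5$ and $w_1\in C^3$. The equation for $w_1$ shows that
$\partial_tw_1\in C^3$, so $w_2\in C^3$. All these norms are at most
$C\norm f_{C^5}$. Choose a smooth cutoff $\chi(t)$, equal to $1$ for
$t\leq\delta/2$ and to $0$ near $t=\delta$, and set
\begin{equation}\label{eq:psi}
 \psi=\chi(t)e^{-Qt}w,\qquad w=Q^{-1}w_0+Q^{-2}w_1+Q^{-3}w_2.
\end{equation}
On $\Gamma$, the sum $\partial_n\psi=Qw-\partial_tw$ telescopes to $f$.
Also $\psi|_\Gamma=Q^{-1}f+Q^{-2}\mathcal Hf+Q^{-3}w_2$, which proves
\eqref{eq:layertrace}. The equations for $w_0$ and $w_1$ give
\[
 \Delta w-Q\mathcal Bw=Q^{-2}(\Delta w_1-\mathcal Bw_2)+Q^{-3}\Delta w_2,
\]
and this is $O(\eta^2\norm f_{C^5})$ in $C^1$. By \eqref{eq:Q}, the
gradient of \eqref{eq:conjugation} is thus bounded pointwise by
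$C\eta e^{-ct/\eta}\norm f_{C^5}$. Its $L^2$ norm is at most
$C\eta^{3/2}\norm f_{C^5}$. The terms containing derivatives of $\chi$
are supported in $t\geq\delta/2$ and are exponentially small.
\end{proof}

\section{The far-field approximation}\label{sec:farfield}

We can now compare the two problems. The superscripts $\gnor$ and $(m)$
refer to the GNOR problem and to the surface model of order $m$. We write
$\mathscr F^{\gnor}$ and $\mathscr F^{(m)}$ for their far-field operators
$\mathbf a\mapsto\FF$ on $L^2_t(\Sph)$.

\begin{theorem}[Far-field equivalence of first and second order]\label{thm:main}
Assume \eqref{eq:regime}. There are $C,\eta_0>0$ such that, for
$\eta<\eta_0$ and $m=1,2$, the GNOR problem and the surface model of
order $m$ are uniquely solvable and
\begin{equation}\label{eq:main}
 \norm{\FF^{\gnor}-\FF^{(m)}}_{L^2(\Sph)}\leq C\eta^{m+1}M.
\end{equation}
In particular,
\[
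 \sup_{z\in I,\ 0\leq\zeta\leq\zeta_*}
 \norm{\mathscr F^{\gnor}-\mathscr F^{(m)}}_{L^2_t(\Sph)\to L^2_t(\Sph)}
 \leq C\eta^{m+1}.
\]
Each of the three far fields has the expansion
\begin{equation}\label{eq:firstorder}
 \FF=\FF_0+\frac\eta\sg\LL f_0+O_{L^2(\Sph)}(\eta^2M).
\end{equation}
Moreover, let $\psi$ be the layer \eqref{eq:psi} built from the density
of the surface model. Then, for every ball $B\supset\overline D$,
\begin{equation}\label{eq:global}
 \norm{\E^{\gnor}-\E^{(m)}-1_D\nabla\psi}_{L^2(B)}\leq C_B\eta^{m+1}M.
\end{equation}
\end{theorem}
\begin{proof}
Unique solvability was proved in Lemma~\ref{lem:stability} and
Proposition~\ref{prop:surface}. Let $\pp$ solve \eqref{eq:volume}, and
let $\PP,f,v$ belong to the surface model. Since
$H^{13/2}(\Gamma)\subset C^5(\Gamma)$, we have $\norm f_{C^5}\leq CM$.
Take $\psi$ from Lemma~\ref{lem:layer} and put
$\rho=\mathcal E(v-\psi|_\Gamma)$. By \eqref{eq:smooth} and
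\eqref{eq:layertrace},
\begin{equation}\label{eq:rho}
 \norm{\nabla\rho}\leq C\eta^{m+1}M.
\end{equation}
The function $\phi=\psi+\rho$ has trace $v$, so
Proposition~\ref{prop:volume} applies to $\qq=\PP-\nabla\phi$.

Our approximate GNOR polarization is
\[
 \widetilde\pp=\PP-\nabla\psi=\qq+\nabla\rho.
\]
It has normal trace $f-\partial_n\psi=0$ and divergence $-\Delta\psi$, so
it lies in $H_0(\diver;D)$. Using \eqref{eq:q} and
$1-\Omega=\eta^2\vartheta Q^2$, we obtain
\begin{align*}
 A_\eta(\widetilde\pp-\pp)
 &=(1-\Omega)\nabla(\psi+\rho)+A\nabla\rho-\eta^2\vartheta\nabla\Delta\psi\\
 &=(\Id+G)\nabla\rho-\eta^2\vartheta\nabla(\Delta-Q^2)\psi.
\end{align*}
In $L^2(D)^3$, the first term is $O(\eta^{m+1}M)$ by \eqref{eq:rho}, and
the second is $O(\eta^{7/2}M)$ by \eqref{eq:layerresidual}.
Lemma~\ref{lem:stability} gives
$\norm{\widetilde\pp-\pp}\leq C\eta^{m+1}M$, and therefore
\begin{equation}\label{eq:pq}
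 \norm{\pp-\qq}\leq C\eta^{m+1}M.
\end{equation}
By \eqref{eq:representation} and \eqref{eq:Eq},
\begin{equation}\label{eq:difference}
 \FF^{\gnor}-\FF^{(m)}=\mathcal C(\pp-\qq),\qquad
 \E^{\gnor}-\E^{(m)}-1_D\nabla\psi=G(\pp-\qq)+1_D\nabla\rho.
\end{equation}
This proves \eqref{eq:main} and \eqref{eq:global}.

Finally, $f-f_0=\TT N_mf$, so \eqref{eq:TL}--\eqref{eq:Nbounds} give
\begin{equation}\label{eq:fv}
 |f-f_0|_{11/2}\leq C\eta M,\qquad |v-Q^{-1}f_0|_{5/2}\leq C\eta^2M.
\end{equation}
Since $\FF^{(m)}=\FF_0+\LL v$, the expansion \eqref{eq:firstorder} holds
for the surface models. By \eqref{eq:main} it holds for $\FF^{\gnor}$ as
well.
\end{proof}

The two corollaries in \cite[Section~7]{ALRY} follow from the same
computation.

\begin{corollary}[Second-order expansions]\label{cor:expansion}
Under the assumptions of Theorem~\ref{thm:main}, with remainders in
$L^2(\Sph)$,
\begin{align*}
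 \FF^{\gnor}&=\FF_0+\frac\eta\sg\LL f_0
   +\frac{\eta^2}{\sg^2}\LL(\mathcal Hf_0+\TT f_0)+O(\eta^3M),\\
 \FF^{(1)}&=\FF_0+\frac\eta\sg\LL f_0
   +\frac{\eta^2}{\sg^2}\LL(\sg\Delta_\Gamma f_0+\TT f_0)+O(\eta^3M).
\end{align*}
\end{corollary}
\begin{proof}
All remainders in this proof are in $H^{1/2}(\Gamma)$. For either model,
\eqref{eq:affine} and \eqref{eq:fv} give
$f=f_0+Q^{-1}\TT f_0+O(\eta^2M)$ and
$\Delta_\Gamma f=\Delta_\Gamma f_0+O(\eta M)$. For $m=2$ we have
$v=Q^{-1}f+Q^{-2}\mathcal Hf+O(\eta^3M)$ by \eqref{eq:smooth}. For $m=1$,
the identity $R=\Id+\eta\Delta_\Gamma+\eta^2R\Delta_\Gamma^2$ gives
$v=Q^{-1}(f+\eta\Delta_\Gamma f)+O(\eta^3M)$. Substitute these into
$\FF^{(m)}=\FF_0+\LL v$, and use \eqref{eq:main} with $m=2$.
\end{proof}

\begin{corollary}[Observations away from the particles]\label{cor:exterior}
Let $U$ be a bounded open set with
$\overline U\cap\overline D=\varnothing$, and let $k\geq0$ be an integer.
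Under the assumptions of Theorem~\ref{thm:main},
\[
 \norm{\E^{\gnor}-\E^{(m)}}_{H^k(U)}\leq C\eta^{m+1}M,\qquad m=1,2.
\]
\end{corollary}
\begin{proof}
On $U$ the difference equals $G(\pp-\qq)$, by \eqref{eq:difference}. The
kernel of $G$ is smooth on $\overline U\times\overline D$, so
\eqref{eq:pq} gives the bound.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof uses nothing about the GNOR solution beyond the $L^2$ estimate
of Lemma~\ref{lem:stability}. Every derivative falls on the density of
the surface model. The frequency restriction of \cite{ALRY} disappears
because the layer needs only $\re Q\geq c/\eta$, which positive damping
ensures on both sides of the plasma frequency. Incident fields enter
through $M$ alone, so Herglotz waves and plane waves are covered
together.

As in \cite{ALRY}, the constants are not claimed to be uniform when the
damping vanishes, the diffusion is unbounded, or two particles approach
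each other. The results of that paper on thin coatings and on spherical
poles are independent of the far-field theorem and have not been
considered here.

\end{document}
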